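\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\PiP}{\ensuremath{\Pi_2^p}}

\title{\textbf{The Complexity of Recognizing Submodular\\Traveling Salesman and Steiner Tree Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{cooperative cost game}, a group of players has to split the cost of a joint project. The best behaved games are the \emph{submodular} ones, so one would like to recognize them within each classical family of games. Koh and Sanit\`a showed that this can be done in polynomial time for the spanning tree game.

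We settle the question for the classical network games built on tours and Steiner trees, whose coalition costs are NP-hard to compute. A metric traveling salesman game is submodular if and only if it has a master tour, which can be tested in quadratic time. With asymmetric distances, recognition becomes $\Pi_2^p$-complete, and so does testing total balancedness. Recognition is coNP-complete for the monotone spanning tree game and $\Pi_2^p$-complete for the Steiner tree game. It is polynomial for the vehicle routing game and coNP-complete for the facility location game. In all of these games except the Steiner tree game, submodularity makes the coalition costs, and hence the nucleolus, computable in polynomial time. The exception is unavoidable unless P${}={}$NP.
\end{abstract}

\section{Introduction}
A \emph{cooperative cost game} consists of a finite set $N$ of \emph{players} and a function $\nu:2^N\to\R$ with $\nu(\emptyset)=0$, where $\nu(S)$ is what the coalition $S$ would pay on its own. An \emph{allocation} is a vector $y\in\R^N$ with $y(N)=\nu(N)$. It lies in the \emph{core} if $y(S)\le\nu(S)$ for all $S\subseteq N$, so that no coalition gains by leaving. A game is \emph{totally balanced} if its restriction to every nonempty set of players has a nonempty core.

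Much more can be said when the game is \emph{submodular}, that is, when
\[\nu(S)+\nu(S')\ge\nu(S\cup S')+\nu(S\cap S')\qquad\text{for all }S,S'\subseteq N.\qquad(*)\]
Such a game is totally balanced, and its core contains the Shapley value \cite{Shapley71}. Given an oracle for $\nu$, one can test core membership \cite{GLS} and compute the nucleolus \cite{FKK01} in polynomial time. For a family of games defined by an optimization problem, this raises two questions. Can the submodular instances be recognized efficiently? And if the optimization problem is NP-hard, does submodularity supply the oracle that these algorithms need?

Efficient recognition is known for coloring and vertex cover games \cite{Okamoto03}, and for flow games with one arc per player \cite{XZF26}. In the \emph{spanning tree game} \cite{Bird76}, a coalition $S$ pays for a minimum spanning tree on $S$ and a root $r$. Kobayashi and Okamoto \cite{KO14} characterized its submodular instances when there are two edge weights, and expected the general problem to be coNP-complete. Koh and Sanit\`a \cite{KS20} proved that it is solvable in polynomial time.

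This paper is about the other classical ways of connecting players to a root. In the \emph{traveling salesman game} \cite{PCT92}, a coalition pays for a shortest tour through its members and $r$. In the \emph{Steiner tree game} \cite{Megiddo78}, it pays for a cheapest tree that contains its members and $r$, and the tree may pass through any other vertex of the network. If every vertex except $r$ is a player, this is the \emph{monotone spanning tree game} \cite{GH81}. It differs from the spanning tree game only in that a coalition may route through players outside it. In these games each term of $(*)$ is NP-hard to evaluate, so the obvious upper bound for recognition is \PiP{} rather than coNP.

Most earlier work on their submodularity concerns tours. Herer and Penn \cite{HP95} described the graphs on which the traveling salesman game is submodular for \emph{all} edge lengths. Analogues for digraphs and for several depots appear in \cite{GGZ00,Platz19}. For \emph{given} distances, Okamoto \cite{Okamoto04} showed that the Kalmanson conditions \cite{Kalmanson75} are sufficient. To our knowledge, the complexity of recognizing submodular instances was not known for any of these games.

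\medskip
\noindent
{\bf Our results and techniques.} We answer both questions for all of these games, and for two related ones. The table lists the answers. Its first row is the theorem of Koh and Sanit\`a.

\begin{center}
\begin{tabular}{lll}
\hline
Game & Is it submodular? & Computing $\nu(S)$ if it is\\
\hline
Spanning tree \cite{KS20} & polynomial & polynomial\\
Monotone spanning tree & coNP-complete & polynomial\\
Steiner tree & \PiP-complete & NP-hard\\
Symmetric traveling salesman & polynomial & polynomial\\
Asymmetric traveling salesman & \PiP-complete & polynomial\\
Metric vehicle routing & polynomial & polynomial\\
Facility location & coNP-complete & polynomial\\
\hline
\end{tabular}
\end{center}

The first ingredient is that submodularity forces a polynomial-time lower bound to be exact on every coalition. For tours, this is a spanning tree bound. With symmetric distances more is true: we show in Section~\ref{sec:master} that every optimal tour of a submodular instance lists the cities in a Kalmanson order. Hence Okamoto's sufficient condition is also necessary. By a theorem of De\u{\i}neko, Rudolf and Woeginger \cite{DRW98}, the submodular metric instances are then exactly those with a \emph{master tour}, a single tour that stays optimal when it is shortcut to any subset of the cities. For the monotone spanning tree game, the exact bound is the bidirected cut relaxation (Section~\ref{sec:bcr}). This places recognition in coNP.

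The second ingredient is a way of hiding violations of $(*)$. A hardness reduction has to make $(*)$ hold for all pairs of coalitions, including those that have no meaning in the problem we reduce from. We build games that are bounded from below by an explicit submodular function, and that are submodular only if they equal it. For trees, the two functions can differ only on certain \emph{critical} coalitions, which are selected by a chain of hubs (Section~\ref{sec:critical}). For asymmetric tours, they agree exactly when every vertex subset of two given digraphs can be split into a path of the first and a path of the second (Section~\ref{sec:split}). We combine the two ingredients in Section~\ref{sec:main}. In particular, the coNP-completeness that Kobayashi and Okamoto expected does hold once coalitions may route through other players.

In Section~\ref{sec:more} we apply the same ideas to vehicle routing and facility location games.

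\section{Preliminaries and notation}
We write $t^+:=\max\set{t,0}$, and $[P]$ for the number that is $1$ if the statement $P$ holds and $0$ otherwise. We abbreviate $S\cup\set v$ to $S+v$ and $S\setminus\set v$ to $S-v$. All input numbers are rational. A function $h$ is \emph{supermodular} if $-h$ is submodular. For every set $I$, the function $S\mapsto(|S\cap I|-1)^+$ is supermodular.

A traveling salesman game is given by distances $d(u,v)$ between distinct vertices of $V=N+r$. For nonempty $S\subseteq N$, its value $\tau(S)$ is the least length of a directed Hamiltonian cycle on $S+r$. We assume neither symmetry nor the triangle inequality unless we say so. A \emph{metric} has both. Following Clarke and Wright \cite{CW64}, define the \emph{saving} of two distinct players as
\[s(u,v):=d(u,r)+d(r,v)-d(u,v).\]
Let $h(S)$ be the largest total saving of a directed Hamiltonian path on $S$, with $h(S)=0$ if $|S|\le1$. Then
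\[\tau(S)=\sum_{v\in S}\bigl(d(r,v)+d(v,r)\bigr)-h(S),\]
so $\tau$ is submodular if and only if $h$ is supermodular.

A Steiner tree game is given by a connected graph $G=(V,E)$ with weights $w\ge0$, a root $r$ and players $N\subseteq V-r$. Its value $\sigma(S)$ is the least weight of a tree in $G$ that contains $S+r$. The monotone spanning tree game is the case $N=V-r$. Replacing $G$ by its metric closure does not change $\sigma$, so our hardness results also hold for complete graphs with metric weights.

Our \PiP-hardness proofs start from sentences $\forall x\,\exists y\;\Phi(x,y)$, where $\Phi$ is a CNF formula with three literal occurrences per clause. Deciding whether such a sentence is true is \PiP-complete \cite{Stockmeyer76,Wrathall76}. Finally, we record a simple consequence of supermodularity.

\begin{lemma}\label{lem:tree}
Let $g:2^N\to\R$ be supermodular and zero on singletons. For every nonempty $S\subseteq N$ and every tree $T$ with vertex set $S$, we have $g(S)\ge\sum_{uv\in E(T)}g(\set{u,v})$.
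\end{lemma}

\begin{proof}
This is trivial for $|S|=1$. Otherwise, let $v$ be a leaf of $T$ with neighbor $u$. Supermodularity gives $g(S)\ge g(S-v)+g(\set{u,v})-g(\set u)$, and we apply induction to $T-v$.
\end{proof}

\section{Master tours}\label{sec:master}
In this section we determine the structure of submodular traveling salesman games. The first lemma does not need symmetry.

\begin{lemma}\label{lem:mst}
If $\tau$ is submodular, then for every nonempty $S\subseteq N$, the value $h(S)$ is the weight of a maximum spanning tree on $S$ for the edge weights $\max\set{s(u,v),s(v,u)}$.
\end{lemma}

\begin{proof}
The weight of the edge $uv$ is $h(\set{u,v})$, so Lemma~\ref{lem:tree} shows that $h(S)$ is at least the weight of every spanning tree. Conversely, a Hamiltonian path is a spanning tree, and its saving is at most its weight.
\end{proof}

For the rest of the section, $d$ is symmetric.

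\begin{definition}
A linear order on $V$ is a \emph{Kalmanson order} if for all $a<b<c<e$,
\[d(a,c)+d(b,e)\ge\max\set{d(a,b)+d(c,e),\ d(a,e)+d(b,c)}.\]
A tour of $V$ is a \emph{master tour} if, for every subset of $V$, skipping the other vertices gives a shortest tour of that subset.
\end{definition}

The Kalmanson conditions are invariant under cyclic shifts of the order, so we may put $r$ first and name the players $1,\dots,n$ in order. In terms of savings, the conditions that involve $r$ read
\begin{equation}\label{eq:K1}
s(a,c)\le\min\set{s(a,b),s(b,c)}\qquad\text{for all players }a<b<c.
\end{equation}
For players $a<b<c<e$, they already imply $s(a,c)+s(b,e)\le s(a,b)+s(c,e)$. So the order is Kalmanson if and only if it satisfies \eqref{eq:K1} and
\begin{equation}\label{eq:K2}
s(a,c)+s(b,e)\le s(a,e)+s(b,c)\qquad\text{for all players }a<b<c<e.
\end{equation}

\begin{lemma}\label{lem:necessary}
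If $\tau$ is submodular and $r,1,\dots,n$ is a shortest tour of $V$, then $r,1,\dots,n$ is a Kalmanson order.
\end{lemma}

\begin{proof}
We first compute $h$ on all coalitions.

\begin{claim}\label{clm:order}
If $S=\set{i_1<\dots<i_k}$ is nonempty, then $h(S)=\sum_{t=1}^{k-1}s(i_t,i_{t+1})$.
\end{claim}

\begin{proof}
The right-hand side is the saving of a path on $S$, so we only need the upper bound on $h(S)$. Consider the intervals of players
\[I_0:=[1,i_1],\qquad I_t:=[i_t,i_{t+1}]\quad(0<t<k),\qquad I_k:=[i_k,n].\]
Add them to $S$ one at a time. Each $I_t$ meets $S\cup I_0\cup\dots\cup I_{t-1}$ exactly in $I_t\cap S$. Summing the resulting supermodular inequalities gives
\[h(N)-h(S)\ge\sum_{t=0}^k h(I_t)-\sum_{t=0}^k h(I_t\cap S).\]
The path $1,\dots,n$ has saving $h(N)$, and its edges split into Hamiltonian paths of $I_0,\dots,I_k$. Hence the first sum is at least $h(N)$. The second sum equals $\sum_{t=1}^{k-1}s(i_t,i_{t+1})$, because $d$ is symmetric. The claim follows.
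\end{proof}

For $a<b<c$, the claim says that the path $a,b,c$ saves at least as much as the paths $a,c,b$ and $b,a,c$. This is \eqref{eq:K1}. For $a<b<c<e$, supermodularity gives
\[h(\set{a,b,e})+h(\set{a,c,e})\le h(\set{a,b,c,e})+h(\set{a,e}).\]
Evaluating the four terms by the claim and cancelling $s(a,b)+s(c,e)$ yields \eqref{eq:K2}.
\end{proof}

The converse direction is due to Okamoto \cite{Okamoto04}. We include a proof through the known decomposition of Kalmanson distances into circular splits \cite{CF98,CFT96}, since it describes the game explicitly.

\begin{lemma}\label{lem:sufficient}
Suppose that $s\ge0$ and that $r,1,\dots,n$ is a Kalmanson order. Set $s(i,j):=0$ if $i=0$ or $j=n+1$. For each interval $I=[i,j]$ with $1\le i<j\le n$, let
\[\alpha_I:=s(i,j)-s(i-1,j)-s(i,j+1)+s(i-1,j+1).\]
Then $\alpha\ge0$ and $h(S)=\sum_I\alpha_I(|S\cap I|-1)^+$ for all $S\subseteq N$. In particular, $\tau$ is submodular.
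\end{lemma}

\begin{proof}
If $I=[1,n]$, then $\alpha_I=s(1,n)\ge0$. If $I$ contains exactly one of $1$ and $n$, then $\alpha_I\ge0$ by \eqref{eq:K1}. Otherwise, $\alpha_I\ge0$ by \eqref{eq:K2}. By telescoping, $s(a,b)=\sum_{I\ni a,b}\alpha_I$. So the saving of a path on $S$ is the sum over $I$ of $\alpha_I$ times the number of its edges inside $I$. This number is at most $(|S\cap I|-1)^+$, and the increasing path attains this bound for every $I$.
\end{proof}

\section{The bidirected cut relaxation}\label{sec:bcr}
We now turn to the monotone spanning tree game, so $N=V-r$ throughout this section. Replace each edge $uv$ by two opposite arcs of weight $w(uv)$, and let $\delta^-(U)$ be the set of arcs entering $U$. The \emph{bidirected cut relaxation} for a coalition $S$ is
\[\beta(S):=\min\set{w^\top x\ :\ x\ge0,\ \ x(\delta^-(U))\ge1\text{ for all }U\subseteq N\text{ with }U\cap S\ne\emptyset}.\]
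It has a compact flow formulation \cite{GM93}, so $\beta(S)$ is computable in polynomial time. Orienting an optimal tree away from $r$ shows that $\beta\le\sigma$.

The argument for the next lemma is known in database theory in a different language: the polymatroid bound for simple degree constraints is attained by a coverage function \cite{AKNS21} and equals the value of a flow linear program \cite{IMNP25}. We give a direct proof of what we need.

\begin{lemma}\label{lem:bcr}
If $\sigma$ is submodular, then $\beta(S)=\sigma(S)$ for all $S\subseteq N$.
\end{lemma}

\begin{proof}
Extend $\sigma$ to subsets of $V$ by $\sigma(X):=\sigma(X-r)$. Let $S=\set{s_1,\dots,s_k}$ and $S_i:=\set{s_1,\dots,s_i}$. For $X\subseteq V$ and $1\le i\le k$, define
\[\pi_i(X):=\bigl(\sigma(S_i)-\sigma(S_{i-1})\bigr)-\bigl(\sigma(S_i\cup X)-\sigma(S_{i-1}\cup X)\bigr).\]
Since $\sigma$ is monotone and submodular, $\pi_i$ is nondecreasing in $X$. Moreover,
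\[\pi_i(r)=0,\qquad\pi_i(s_i)=\sigma(S_i)-\sigma(S_{i-1}),\qquad\sum_i\pi_i(X)=\sigma(S)+\sigma(X)-\sigma(S\cup X).\]
For every arc $(u,v)$, we therefore have
\begin{align*}
\sum_i\bigl(\pi_i(v)-\pi_i(u)\bigr)^+&\le\sum_i\bigl(\pi_i(\set{u,v})-\pi_i(u)\bigr)\\
&=\sigma(\set{u,v})-\sigma(u)-\bigl(\sigma(S+u+v)-\sigma(S+u)\bigr)\le w(uv).
\end{align*}
Let $x$ be feasible for the relaxation. For $0\le t<\pi_i(s_i)$, the set $U_{i,t}:=\set{v\in V:\pi_i(v)>t}$ contains $s_i$ but not $r$, so $x(\delta^-(U_{i,t}))\ge1$. An arc $(u,v)$ enters $U_{i,t}$ only if $\pi_i(u)\le t<\pi_i(v)$. Hence
\[w^\top x\ge\sum_i\sum_{(u,v)}x_{(u,v)}\bigl(\pi_i(v)-\pi_i(u)\bigr)^+\ge\sum_i\int_0^{\pi_i(s_i)}x(\delta^-(U_{i,t}))\,dt\ge\sum_i\pi_i(s_i)=\sigma(S).\qedhere\]
\end{proof}

It is not enough to test $\beta$ for submodularity, as we must also make sure that $\beta=\sigma$. This can be done without evaluating $\sigma$. Let $\mathsf{mst}(S)$ be the weight of a minimum spanning tree of $G[S+r]$, or $\infty$ if this graph is disconnected.

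\begin{lemma}\label{lem:certificate}
The function $\sigma$ is submodular if and only if
\begin{enumerate}
\item[(a)] $\beta$ is submodular, and
\item[(b)] for every $S\subseteq N$, we have $\beta(S)\ge\mathsf{mst}(S)$, or $\beta(S)\ge\beta(S+v)$ for some $v\in N\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is submodular. Then $\beta=\sigma$ by Lemma~\ref{lem:bcr}, which gives (a). An optimal tree for $S$ either has vertex set $S+r$ or contains another player $v$, which gives (b).

Conversely, both $\mathsf{mst}(S)$ and $\sigma(S+v)$ are at least $\sigma(S)$. So (b) implies $\beta(S)\ge\sigma(S)$, by induction on $|N\setminus S|$. Thus $\sigma=\beta$, which is submodular by (a).
\end{proof}

\section{Critical sets}\label{sec:critical}
In this section we construct the hard tree games. The data of the construction are a finite set $A$, subsets $A_1,\dots,A_m\subseteq A$ with $m\ge1$, and positive integers $k$ and $K$.

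\begin{definition}
A set $S\subseteq A$ is \emph{critical} if $|S|=k$ and $|S\cap A_j|\le1$ for all $j$.
\end{definition}

We use the ordered \emph{levels} $0\prec *\prec1\prec\dots\prec m$. Each level $j$ has a fixed cost $B_j$, and a cost $b_j(a)$ for every $a\in A$:
\begin{align*}
B_0&:=0, & b_0(a)&:=L+2K,\\
B_*&:=(2k-1)K, & b_*(a)&:=L,\\
B_j&:=B_*+(4jk+3)K, & b_j(a)&:=L-4jK-2K[a\in A_j]\qquad(1\le j\le m).
\end{align*}
Here $L$ is a large integer that is specified below. Put $\Delta:=B_1-B_*$, so that $0<\Delta\le B_1$. For $S\subseteq A$, let
\[F_j(S):=B_j+\sum_{a\in S}b_j(a),\qquad F(S):=\min_{j\ne *}F_j(S).\]
The costs $b_j(a)$ decrease with the level. This has two consequences: $F_1\le\Delta+F_*$, and
\begin{equation}\label{eq:chain}
F_j(S)+F_{j'}(S')\ge F_j(S\cap S')+F_{j'}(S\cup S')\qquad\text{whenever }j\preceq j'.
\end{equation}
Indeed, the two sides of \eqref{eq:chain} differ by $\sum_{a\in S\setminus S'}(b_j(a)-b_{j'}(a))$. The numbers are chosen so that level $*$ is the cheapest exactly on the critical sets.

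\begin{lemma}\label{lem:select}
If $S\subseteq A$ is critical, then $F(S)=F_*(S)+K$. Otherwise, $F(S)\le F_*(S)-K$.
\end{lemma}

\begin{proof}
For $1\le j\le m$, we have
\begin{align*}
F_0(S)-F_*(S)&=K\bigl(2(|S|-k)+1\bigr),\\
F_j(S)-F_*(S)&=K\bigl(3-2|S\cap A_j|-4j(|S|-k)\bigr).
\end{align*}
If $|S|<k$, the first difference is at most $-K$. If $|S|>k$, so is the second. If $|S|=k$, the first difference is $K$, while the second is at least $K$ for $|S\cap A_j|\le1$ and at most $-K$ otherwise.
\end{proof}

Introduce a \emph{hub} $v_j$ for each level $j$, with $v_0=r$. The set of players is $N:=A\cup\set{v_*,v_1,\dots,v_m}$. For $Y\subseteq N$, let $\mathrm{top}(Y)$ be the highest level whose hub lies in $Y+r$, and define
\[\sigma^*(Y):=\Delta\,[v_*\in Y]+\min_{j\succeq\mathrm{top}(Y)}F_j(Y\cap A).\]
By Lemma~\ref{lem:select}, a set $S\subseteq A$ has $\sigma^*(S)=F_*(S)$ if it is critical, and $\sigma^*(S)=F(S)$ if it is not.

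\begin{lemma}\label{lem:rigid}
Let $\nu:2^N\to\R$ satisfy $\nu\ge\sigma^*$, with equality on every coalition that is not a critical subset of $A$. Then $\nu$ is submodular if and only if $\nu=\sigma^*$. If $\nu\ne\sigma^*$, then $(*)$ already fails for two subsets of $A\cup\set{v_*,v_1}$.
\end{lemma}

\begin{proof}
The submodularity of $\sigma^*$ follows from a standard lattice argument \cite{Topkis78}. Let the minima for $Y$ and $Y'$ be attained at levels $j$ and $j'$, where $j\preceq j'$ without loss of generality. Then $j\succeq\mathrm{top}(Y\cap Y')$ and $j'\succeq\mathrm{top}(Y\cup Y')$. Since the term $\Delta[v_*\in Y]$ is additive, $(*)$ follows from \eqref{eq:chain}.

Now suppose that $\nu(S)>\sigma^*(S)=F_*(S)$ for a critical set $S$. Then
\[\nu(S+v_*)-\nu(S)\le\Delta+F_*(S)-\nu(S)<\Delta=\nu(S+v_1+v_*)-\nu(S+v_1),\]
so $S+v_*$ and $S+v_1$ violate $(*)$.
\end{proof}

Next, we realize such a function by a graph $G$ on $N+r$ (see Figure~\ref{fig:hubs}). It contains the path $v_0,v_1,\dots,v_m$, weighted so that $v_j$ is at distance $B_j$ from $r$ along the path. It also has the edge $rv_*$ of weight $B_1$ and the edge $v_*v_1$ of weight $\Delta$. Finally, each $a\in A$ is joined to each hub $v_j$, including $v_0$ and $v_*$, by an edge of weight $b_j(a)$.

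\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,draw,fill=white,inner sep=0pt,minimum size=0.16cm}]
\node[dot,label=left:{\footnotesize $r=v_0$}] (r) at (0,0) {};
\node[dot,label=above:{\footnotesize $v_*$}] (u) at (1.1,1.2) {};
\node[dot,label=above:{\footnotesize $v_1$}] (v1) at (3,0) {};
\node[dot,label=above:{\footnotesize $v_2$}] (v2) at (5.2,0) {};
\node[dot,label=above:{\footnotesize $v_m$}] (vm) at (8,0) {};
\node[dot,label=below:{\footnotesize $a$}] (a) at (3.6,-1.5) {};
\foreach \x in {r,u,v1,v2,vm} \draw[gray!70] (a) -- (\x);
\draw[thick] (r) -- node[above left] {\footnotesize $B_1$} (u);
\draw[thick] (u) -- node[above right] {\footnotesize $\Delta$} (v1);
\draw[thick] (r) -- node[above,pos=0.4] {\footnotesize $B_1$} (v1);
\draw[thick] (v1) -- node[above] {\footnotesize $B_2-B_1$} (v2);
\draw[thick,dashed] (v2) -- (vm);
\end{tikzpicture}
\caption{The graph $G$, with one vertex $a\in A$ shown. The gray edges have weights $b_j(a)$.}
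\label{fig:hubs}
\end{figure}

We call $G-A$ the \emph{backbone}. Its total weight $W$ does not depend on $L$. Every edge at $A$ has weight within $M:=(4m+2)K$ of $L$, and we choose $L>W+(2|A|+1)M$. Let $Y\subseteq N$ and $t:=|Y\cap A|$. A tree with more than $t$ edges at $A$ weighs at least $(t+1)(L-M)>t(L+M)+W$, so it is not optimal for $Y$. Since $A$ is an independent set, an optimal tree has the vertices of $Y\cap A$ as leaves and contains no other vertex of $A$. Therefore
\begin{equation}\label{eq:leaves}
\sigma(Y)=\min_T\Bigl(w(T)+\sum_{a\in Y\cap A}\ \min_{v\in V(T):\,av\in E}w(av)\Bigr),
\end{equation}
where $T$ ranges over the subtrees of the backbone that contain $(Y\setminus A)+r$.

\begin{lemma}\label{lem:monotone}
The monotone spanning tree game on $G$ satisfies $\sigma(Y)=\sigma^*(Y)+K$ if $Y$ is a critical subset of $A$, and $\sigma(Y)=\sigma^*(Y)$ otherwise.
\end{lemma}

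\begin{proof}
Let $S:=Y\cap A$. A subtree of the backbone that contains $r$ has vertex set $\set{v_0,v_1,\dots,v_j}$ for some $0\le j\le m$, possibly together with $v_*$. Without $v_*$, the best value in \eqref{eq:leaves} for this vertex set is $F_j(S)$. With $v_*$, it is $\Delta+F_*(S)$ if $j=0$, and $\Delta+F_j(S)$ if $j\ge1$, because $\Delta\le B_1$. This gives $\sigma(Y)=\sigma^*(Y)$ when $v_*\in Y$.

When $v_*\notin Y$, using $v_*$ does not help, since $\Delta+F_*\ge F_1$. So $\sigma(Y)$ is the minimum of $F_j(S)$ over the levels $j\succeq\mathrm{top}(Y)$ other than $*$. If $Y$ contains a hub, this is $\sigma^*(Y)$. Otherwise it is $F(S)$, and we apply Lemma~\ref{lem:select}.
\end{proof}

With vertices that are not players, we can give each critical set a second chance to reach the value $\sigma^*$. Let $\forall x\,\exists y\;\Phi$ be a sentence with at least one clause and with $\mu$ variables, of which $p\ge0$ are universal. Let $A$ have one element for each of the $2p$ universal literals, one for each existential variable, and one for each clause. Let $A_1,\dots,A_p$ be the pairs of complementary universal literals, and set
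\[m:=p+1,\qquad A_m:=\emptyset,\qquad k:=|A|-p,\qquad K:=\mu+1.\]
The critical sets are obtained from $A$ by deleting one literal from each pair. Thus they correspond to the assignments of $x$, the remaining literals being the true ones.

We extend $G$ to a graph $G_\Phi$ by adding a vertex $z$, and a vertex $z_\ell$ for each of the $2\mu$ literals $\ell$. None of them is a player. We add the edge $rz$ of weight $B_*-\mu>0$, and the edges $zz_\ell$ of weight $1$. We say that $\ell$ \emph{covers} the clauses that contain it. In addition, a universal literal covers its own element of $A$, and an existential literal covers the element of its variable. We join $z_\ell$ to the elements that $\ell$ covers by edges of weight $L$. Choosing $L$ for the larger backbone $G_\Phi-A$, we again have \eqref{eq:leaves}.

\begin{lemma}\label{lem:steiner}
The Steiner tree game on $G_\Phi$ agrees with $\sigma^*$ on every coalition that is not a critical subset of $A$. A critical set $S$ satisfies $\sigma^*(S)\le\sigma(S)\le F(S)$. Moreover, $\sigma(S)=\sigma^*(S)$ if and only if the assignment of $x$ given by $S$ extends to a satisfying assignment of $\Phi$.
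\end{lemma}

\begin{proof}
If a tree $T$ in \eqref{eq:leaves} contains a hub other than $r$, then every $a\in A$ can be attached to this hub at cost at most $L$, so the new vertices can be deleted from $T$. Hence the only options beyond those of Lemma~\ref{lem:monotone} arise for coalitions $S\subseteq A$, and their backbone tree consists of $r$, $z$ and $\set{z_\ell:\ell\in Q}$ for a set $Q$ of literals. If $Q$ leaves $t$ elements of $S$ uncovered, this option costs
\[F_*(S)+|Q|-\mu+2Kt.\]
This exceeds $F_*(S)-K$. So by Lemma~\ref{lem:select}, it is of no use unless $S$ is critical.

Let $S$ be critical. The old options give $F(S)=F_*(S)+K$, and a new option with $t\ge1$ also costs more than $F_*(S)$. If $t=0$, then $Q$ contains the universal literals of $S$, a literal of each existential variable, and a literal of each clause. Thus $|Q|\ge\mu$. Equality holds exactly when $Q$ is a satisfying assignment that extends the one given by $S$.
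\end{proof}

\section{Splittable sets}\label{sec:split}
By Lemma~\ref{lem:mst}, we know in advance what the values of a submodular traveling salesman game must be. With asymmetric distances, the difficulty is to decide whether every coalition has a tour of that value. We capture it by the following problem.

\begin{definition}
Let $D_1$ and $D_2$ be digraphs on the same vertex set $X$. A set $Z\subseteq X$ is \emph{traceable} in $D_i$ if it is empty or $D_i[Z]$ has a directed Hamiltonian path. It is \emph{splittable} if its vertices can be colored red and blue so that the red set is traceable in $D_1$ and the blue set is traceable in $D_2$.
\end{definition}

\begin{lemma}\label{lem:split}
Given $D_1$ and $D_2$, it is \PiP-hard to decide whether every subset of $X$ is splittable.
\end{lemma}

\begin{proof}
Consider a sentence $\forall x\,\exists y\;\Phi$. For each clause, $X$ has three vertices $t_1,t_2,t_3$ that represent its literal occurrences, and two more vertices $c_1,c_2$. For each universal variable, $X$ has four vertices $a,e,f,f'$. For any variable, let $O^+$ and $O^-$ be the sets of its positive and negative occurrences.

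Each digraph is specified by a partition of $X$ into \emph{groups} and by the arcs inside the groups. We then order its groups arbitrarily and add all arcs from earlier to later groups. A set is thus traceable if and only if its intersection with each group is. The groups of $D_1$ are:
\begin{itemize}
\item For each clause, $\set{t_1,t_2,t_3,c_1,c_2}$ with the arcs
\[t_1\to t_2,\qquad t_1\to t_3\to t_2,\qquad t_1\to c_1\to t_2,\qquad t_3\to c_2\to t_3.\]
\item For each universal variable, $\set{a,e,f,f'}$ with no arcs.
\end{itemize}
The groups of $D_2$ are:
\begin{itemize}
\item For each clause, $\set{c_1,c_2}$ with no arcs.
\item For each universal variable, $\set{f,f'}$ with no arcs.
\item For each existential variable, $O^+\cup O^-$ with all arcs inside $O^+$ and all arcs inside $O^-$.
\item For each universal variable, $O^+\cup O^-\cup\set{a,e}$ with all arcs inside $O^+$, all arcs inside $O^-$, the arc $a\to e$, all arcs from $e$ to $O^+$, and all arcs from $a$ to $O^-$.
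\end{itemize}

\begin{claim}\label{clm:clause}
Consider the group of a clause in $D_1$. Every proper subset $R$ of $\set{t_1,t_2,t_3}$ is traceable, and so is at least one of $R+c_1$ and $R+c_2$. A traceable subset of the group that contains $t_1,t_2,t_3$ contains neither $c_1$ nor $c_2$.
\end{claim}

\begin{proof}
Any two of $t_1,t_2,t_3$ are joined by an arc, so $R$ is traceable. If $t_3\notin R$, then $R+c_1$ is the vertex set of a subpath of $t_1,c_1,t_2$. If $t_3\in R$, then $R+c_2$ is the vertex set of a subpath of $t_1,t_3,c_2$ or of $c_2,t_3,t_2$. Finally, $t_1$ is a source and $t_2$ is a sink of the group. So a path through $t_1,t_2,t_3$ runs from $t_1$ to $t_2$, and the only such path is $t_1,t_3,t_2$.
\end{proof}

Suppose that the sentence is true, and let $Z\subseteq X$. Set a universal variable to true if and only if its vertex $e$ lies in $Z$, and extend this to a satisfying assignment. We color the vertices of $Z$ as follows. True occurrences are blue and false ones are red. The vertices $a,e,f'$ are blue and $f$ is red. Each clause has at most two red occurrences. If both its vertices $c_1,c_2$ lie in $Z$, we color the one given by Claim~\ref{clm:clause} red and the other blue. If only one lies in $Z$, we color it blue.

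The red set is then traceable. In the large $D_2$-group of a universal variable, the blue set consists either of $e$ and a subset of $O^+$, or of a subset of $O^-$, in both cases possibly together with $a$. These sets are traceable. Every other group of $D_2$ has at most one blue vertex, or only blue occurrences of one sign. So $Z$ is splittable.

Conversely, suppose that every set is splittable, and fix an assignment of $x$. Obtain $Z$ from $X$ by deleting the vertex $e$ of each false universal variable, and split $Z$. For each universal variable, one of $f,f'$ is red. Hence $a$ is blue, and so is $e$ if it is present. Inside the $D_2$-group of $a$, the blue path must start at $a$. If $e$ is present, the path continues to $e$ and cannot reach $O^-$. If $e$ is absent, it cannot reach $O^+$. So all blue occurrences of universal variables are true. The blue occurrences of an existential variable have the same sign, so we can choose $y$ to make them true as well. In each clause, one of $c_1,c_2$ is red. By Claim~\ref{clm:clause}, one of its occurrences is blue, and hence $\Phi$ is satisfied.
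\end{proof}

\begin{lemma}\label{lem:atsp}
Given $D_1$ and $D_2$, one can construct in polynomial time a traveling salesman game with distances in $\set{3,4,5,6}$ that is submodular if every subset of $X$ is splittable, and is not totally balanced otherwise.
\end{lemma}

\begin{proof}
For each $i\in X$, create a \emph{block} of three players $Q_i:=\set{p_i,q_i,z_i}$. Inside a block, the savings are
\[s(p_i,q_i)=s(q_i,p_i)=3,\qquad s(z_i,p_i)=s(q_i,z_i)=2,\qquad s(p_i,z_i)=s(z_i,q_i)=0.\]
For $i\ne j$, we set
\[s(q_i,p_j)=0,\qquad s(z_i,p_j)=[i\to j\text{ in }D_1],\qquad s(q_i,z_j)=[i\to j\text{ in }D_2],\]
and all other savings between different blocks are $1$. These savings arise from the distances $d(r,v)=d(v,r)=3$ and $d(u,v)=6-s(u,v)$, so $\tau(S)=6|S|-h(S)$.

Let $\mathcal I$ consist of $N$, the blocks $Q_i$, and the pairs $\set{p_i,q_i}$. The saving $s(u,v)$ is at most the number of sets in $\mathcal I$ that contain both $u$ and $v$. Call the arc $(u,v)$ \emph{good} if equality holds. Counting as in Lemma~\ref{lem:sufficient}, we get
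\[h(S)\le h^*(S):=\sum_{I\in\mathcal I}(|S\cap I|-1)^+.\]
For nonempty $S$, equality holds if and only if $S$ has a Hamiltonian path of good arcs that visits $S\cap I$ consecutively for every $I\in\mathcal I$. Call such a path \emph{perfect}.

\medskip
\noindent
\emph{Case 1: Every subset of $X$ is splittable.} Since $h^*$ is supermodular, it suffices to find a perfect path for each nonempty $S\subseteq N$. Split the set $\set{i:Q_i\subseteq S}$ into a red and a blue path. Visit the nonempty pieces $S\cap Q_i$ in five stages:
\begin{enumerate}
\item the pieces $\set{p_i}$;
\item the red blocks along the red path, each in the order $p_i,q_i,z_i$;
\item the pieces $\set{z_i}$ and the pieces of size two, the latter as $z_i,p_i$ or $q_i,z_i$ or $q_i,p_i$;
\item the blue blocks along the blue path, each in the order $z_i,p_i,q_i$;
\item the pieces $\set{q_i}$.
\end{enumerate}
Every $S\cap I$ is visited consecutively, and the arcs inside the pieces are good. An arc between blocks is good if it leaves some $p_i$, enters some $q_j$, or has the form $(z_i,z_j)$. This covers the arcs that leave a piece of stage 1 or enter a piece of stage 5. It also covers the arcs from a piece of stage 2 or 3 to a piece of stage 3 or 4. The remaining arcs join two red blocks or two blue blocks, and they are good because they come from arcs of $D_1$ or $D_2$ respectively. So the path is perfect.

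\medskip
\noindent
\emph{Case 2: Some subset of $X$ is not splittable.} Let $Z$ be a minimal such set, and put $k:=|Z|$ and $S:=\bigcup_{i\in Z}Q_i$. Sets of size at most two are splittable, so $k\ge3$.

A perfect path for $S$ would traverse each block as $p_i,q_i,z_i$ or as $z_i,p_i,q_i$. Color $i$ red in the first case and blue in the second. A blue block cannot be followed by a red one, as $(q_i,p_j)$ is not good. So the red blocks would come first and form a path of $D_1$, and the blue blocks would form a path of $D_2$. This contradicts the choice of $Z$, and hence $h(S)\le h^*(S)-1$.

On a union of $t\ge1$ blocks, $h^*$ equals $6t-1$. Thus $\tau(S)\ge12k+2$. By the minimality of $Z$ and the construction in Case 1, we have $\tau(S\setminus Q_i)=12(k-1)+1$ for all $i\in Z$. A core allocation $y$ of the game restricted to $S$ would satisfy
\[(k-1)(12k+2)\le(k-1)\,y(S)=\sum_{i\in Z}y(S\setminus Q_i)\le k\bigl(12(k-1)+1\bigr).\]
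This simplifies to $k\le2$, a contradiction. So the game is not totally balanced.
\end{proof}

\section{Recognition of submodularity}\label{sec:main}
We can now prove the main results. We begin with the characterization for symmetric tours.

\begin{theorem}\label{thm:tsp}
A traveling salesman game with symmetric distances is submodular if and only if:
\begin{enumerate}
\item[(i)] $d(u,v)\le d(u,r)+d(r,v)$ for all distinct $u,v\in N$, and
\item[(ii)] $V$ has a Kalmanson order, or equivalently, a master tour.
\end{enumerate}
These conditions can be tested with $O(|N|^2)$ arithmetic operations.
\end{theorem}

\begin{proof}
Condition (i) says that $s\ge0$, which is $(*)$ for two singletons. The existence of a Kalmanson order is necessary by Lemma~\ref{lem:necessary}, and together with (i) it is sufficient by Lemma~\ref{lem:sufficient}. De\u{\i}neko, Rudolf and Woeginger \cite{DRW98} proved that a symmetric instance has a master tour if and only if it has a Kalmanson order, and that such an order can be found in polynomial time if one exists. Christopher, Farach and Trick \cite{CFT96} reduced the time to $O(|N|^2)$.
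\end{proof}

\begin{corollary}
Whether a metric traveling salesman game is submodular does not depend on which vertex is the root. If it is submodular, then the Shapley value of player $v$ is
\[2d(r,v)-\sum_{I\ni v}\alpha_I\Bigl(1-\frac1{|I|}\Bigr),\]
where $\alpha$ is defined as in Lemma~\ref{lem:sufficient}.
\end{corollary}

\begin{proof}
Condition (i) always holds in a metric, and (ii) does not mention the root. The formula follows from Lemma~\ref{lem:sufficient} by linearity. Indeed, the Shapley value of the game $(|S\cap I|-1)^+$ splits $|I|-1$ equally among the members of $I$.
\end{proof}

For the other three games, no efficient characterization exists unless P${}={}$NP.

\begin{theorem}\label{thm:hard}
Deciding submodularity is
\begin{enumerate}
\item[(a)] coNP-complete for monotone spanning tree games,
\item[(b)] \PiP-complete for Steiner tree games, and
\item[(c)] \PiP-complete for asymmetric traveling salesman games.
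\end{enumerate}
Parts (a) and (b) hold with polynomially bounded integer weights. Part (c) holds with distances in $\set{3,4,5,6}$, which satisfy the triangle inequality. For these traveling salesman games, deciding total balancedness is \PiP-complete as well.
\end{theorem}

\begin{proof}
(a) A violation of either condition in Lemma~\ref{lem:certificate} is witnessed by at most two coalitions, and can be checked in polynomial time. So the problem is in coNP. For hardness, take an instance of the independent set problem with vertex set $A$, edges $A_1,\dots,A_m$ and target size $k$, where $m,k\ge1$. Let $K=1$. The critical sets are the independent sets of size $k$. By Lemmas~\ref{lem:rigid} and~\ref{lem:monotone}, the game on $G$ is submodular if and only if there are none.

(b) Submodularity says that for all coalitions $S,S'$ and all feasible solutions for them, there exist feasible solutions for $S\cup S'$ and $S\cap S'$ of no greater total cost. So the problem is in \PiP. By Lemmas~\ref{lem:rigid} and~\ref{lem:steiner}, the game on $G_\Phi$ is submodular if and only if $\forall x\,\exists y\;\Phi$ is true. In both (a) and (b), the smallest admissible $L$ makes all weights polynomially bounded.

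(c) Membership follows as in (b). By the Bondareva--Shapley theorem \cite{Shapley67}, the game is totally balanced if and only if $\tau(S)\le\sum_R\lambda_R\tau(R)$ for every nonempty $S$ and every $\lambda\ge0$ on the nonempty subsets $R\subseteq S$ with $\sum_{R\ni v}\lambda_R=1$ for all $v\in S$. It suffices to consider basic solutions $\lambda$, which have at most $|S|$ nonzero entries of polynomial size. We quantify universally over $S$, $\lambda$ and tours for the support of $\lambda$, and existentially over a tour for $S$. So total balancedness is in \PiP{} too. Since submodular games are totally balanced, Lemmas~\ref{lem:split} and~\ref{lem:atsp} give the hardness of both problems.
\end{proof}

The proof of (c) shows that every property that follows from submodularity and implies total balancedness is \PiP-hard for asymmetric traveling salesman games. We now answer the second question of the introduction.

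\begin{theorem}\label{thm:values}
Given a submodular traveling salesman game (symmetric or not) or a submodular monotone spanning tree game, one can evaluate any coalition, test core membership and compute the nucleolus in polynomial time. For Steiner tree games, computing $\sigma(N)$ is NP-hard even under the promise that the game is submodular.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:mst} and~\ref{lem:bcr}, a coalition is evaluated by one maximum spanning tree computation or one linear program. With this oracle, core membership is a submodular minimization problem \cite{GLS}, and the nucleolus is computable in polynomial time by \cite{FKK01}.

For the last statement, take a formula $\Phi$ whose variables are all existential, and consider the game on $G_\Phi$ with only $A$ as its set of players. The only critical set is $A$ itself. By Lemma~\ref{lem:steiner}, we have $\sigma(S)=F(S)$ for all $S\subsetneq A$, and $\sigma(A)\le F(A)$. The function $F$ is submodular by \eqref{eq:chain}, and lowering the value of the grand coalition preserves $(*)$. So the game is submodular for every $\Phi$. On the other hand, $\sigma(A)=F_*(A)$ if and only if $\Phi$ is satisfiable.
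\end{proof}

\section{Vehicle routing and facility location games}\label{sec:more}
In this section we treat the last two rows of the table. In the \emph{vehicle routing game} \cite{GJV96}, we are given a metric $d$ on $N+r$, a capacity $C$, and a demand in $[0,C]$ for each player. A coalition pays the least total length of a collection of tours from $r$ that partition it, where each tour serves a demand of at most $C$. Let $s'(u,v):=s(u,v)$ if the demands of $u$ and $v$ sum to at most $C$, and $s'(u,v):=0$ otherwise. Let $\tau'$ be the traveling salesman game with the same distances to $r$ and with savings $s'$.

\begin{theorem}
The vehicle routing game is submodular if and only if $\tau'$ is submodular and every component of the graph $(N,\set{uv:s'(u,v)>0})$ has total demand at most $C$. This can be tested in polynomial time, and in this case the game equals $\tau'$.
\end{theorem}

\begin{proof}
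Let $g(S)$ be the largest saving of a partition of $S$ into paths of demand at most $C$, so that $S$ pays $\sum_{v\in S}2d(r,v)-g(S)$. Let $h'$ be the path saving function of $\tau'$. Since $s=s'$ on feasible paths and $s'\ge0$, concatenating the paths gives $g\le h'$. If every component has demand at most $C$, then cutting a Hamiltonian path at its edges with $s'=0$ leaves feasible paths, so $g=h'$. This proves sufficiency.

Conversely, let $g$ be supermodular. As $g(\set{u,v})=s'(u,v)$, Lemma~\ref{lem:tree} shows that an optimal system of paths for $N$ has at least the $s'$-weight of any spanning tree. So no edge with $s'>0$ joins two of these paths, for otherwise we could extend the system to a heavier spanning tree. Hence each component lies within one path and has demand at most $C$. As shown above, the game then equals $\tau'$. Finally, Theorem~\ref{thm:tsp} applies to $\tau'$, because it does not require the triangle inequality.
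\end{proof}

In the \emph{facility location game}, each facility $i$ has an opening cost $f_i\ge0$ and can serve player $v$ at cost $c_{iv}\ge0$. A coalition $S$ pays the least total cost $\psi(S)$ of opening facilities and serving its members. For nonempty $R\subseteq N$, let $\gamma(R):=\min_i\bigl(f_i+\sum_{v\in R}c_{iv}\bigr)$. Then $\psi(S)$ is the least $\gamma$-cost of a partition of $S$. Let $\psi_{\rm LP}(S)$ be the least $\gamma$-cost of a fractional partition of $S$. By duality,
\[\psi_{\rm LP}(S)=\max\set{y(S):y(R)\le\gamma(R)\text{ for all nonempty }R\subseteq S}.\]
The constraints are equivalent to $\sum_{v\in S}(y_v-c_{iv})^+\le f_i$ for all $i$, so $\psi_{\rm LP}(S)$ is computable in polynomial time. The link between this relaxation and the core is well known \cite{GS04}.

\begin{lemma}\label{lem:ufl}
If $\psi$ or $\psi_{\rm LP}$ is submodular, then $\psi=\psi_{\rm LP}$.
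\end{lemma}

\begin{proof}
Clearly $\psi_{\rm LP}\le\psi\le\gamma$ on nonempty sets. If $\psi$ is submodular, its restriction to $S$ has a core allocation. This allocation is feasible for the dual program, so $\psi_{\rm LP}(S)\ge\psi(S)$.

If $\psi_{\rm LP}$ is submodular, we use induction on $|S|$, the case $S=\emptyset$ being trivial. Let $R$ be in the support of an optimal fractional partition of $S$. Order $S$ so that $R$ comes last, and let $y$ be the vector of marginal costs of $\psi_{\rm LP}$ along this order. It lies in the core of $\psi_{\rm LP}$ restricted to $S$ \cite{Shapley71}, so it is an optimal dual solution. By complementary slackness, $y(R)=\gamma(R)$. Therefore
\[\psi_{\rm LP}(S)=\psi_{\rm LP}(S\setminus R)+y(R)=\psi(S\setminus R)+\gamma(R)\ge\psi(S).\qedhere\]
\end{proof}

\begin{theorem}
Deciding whether a facility location game is submodular is coNP-complete, even for metric service costs. In a submodular instance, every coalition can be evaluated in polynomial time.
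\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ufl}, $\psi$ is submodular if and only if $\psi_{\rm LP}$ is, and then the two are equal. This gives membership in coNP and the second statement.

For hardness, take the data from the proof of Theorem~\ref{thm:hard}(a). The players are $A\cup\set{v_*,v_1}$, and there is one facility for each level, with the following costs.
\begin{center}
\begin{tabular}{c|cccc}
Facility & Opening & Serving $a\in A$ & Serving $v_*$ & Serving $v_1$\\
\hline
$0$ & $0$ & $b_0(a)$ & $L+2B_1$ & $L+2B_1$\\
$*$ & $B_1$ & $b_*(a)$ & $L$ & $L+2B_1$\\
$j\ge1$ & $B_j$ & $b_j(a)$ & $L+\Delta$ & $L$
\end{tabular}
\end{center}
We may take $L\ge4B_1+2M$. All service costs then lie in $[L/2,3L/2]$, so they extend to a metric.

Let $Y$ be a nonempty coalition and $S:=Y\cap A$. We compute its least cost for each choice of the highest open facility, omitting the additive term $L|Y\setminus A|$. If that facility is $j\ge1$, the cost is $F_j(S)+\Delta[v_*\in Y]$, since opening facility $*$ as well costs $B_1$ and saves at most $\Delta$. If it is $*$, the cost is $\Delta+F_*(S)+2B_1[v_1\in Y]$. If it is $0$, the cost is $F_0(S)+2B_1|Y\setminus A|$. An option that pays $2B_1$ costs at least $\Delta+F_1(S)$, so it is no better than facility $1$. The other options have minimum $\sigma(Y)$, by the proof of Lemma~\ref{lem:monotone}. Thus $\psi(Y)=\sigma(Y)+L|Y\setminus A|$. By Lemmas~\ref{lem:rigid} and~\ref{lem:monotone}, $\psi$ is submodular if and only if there is no independent set of size $k$.
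\end{proof}

\end{document}
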